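\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sing}{Sing}

\title{Adjoint contractions and local splitting\\ of an ample vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $E$ be an ample vector bundle of rank $r$ on a complex projective manifold
$X$ of dimension $n$. When $r$ is close to $n$, the adjoint bundle $K_X+\det E$
is ample apart from a short list of exceptions. For $r\geq n-1$ the list was
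found in \cite{YZ,Pe,Fu2,PSW,ABW}. For $r=n-2$ it is the main theorem of
Andreatta and Mella \cite[Theorem 5.1]{AM}; for the non-nef case see also
Maeda \cite{Ma}. This paper gives a simpler proof of all three parts of that
theorem. It is restated as Theorem \ref{main}, following the 1994 preprint;
Remark \ref{slips} lists the few places where the wording needs correction.

The difficulty is a missing line bundle. Let $\pi:X\to W$ contract an extremal
ray of large length $\ell$. If $K_X+\ell L$ is trivial on the fibres for some
line bundle $L$, classical adjunction theory describes $\pi$. But $E$ does not
come with such an $L$. Andreatta and Mella therefore pass to $\PP(E)$, slice its
second contraction, apply adjunction theory to the slice, and carry the result
back to $X$. They also need a relative form of the classification in rank
$n-1$. The later work of Ohno \cite{Oh} and of H\"oring and Novelli \cite{HN}
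rests on the characterization of projective space by Cho, Miyaoka and
Shepherd-Barron \cite{CMS}; Ohno also uses the results of Andreatta and Occhetta
\cite{AO} on long birational rays. These two papers do not exclude special
fibres over a threefold: see \cite[Theorem 1.3 (24)]{Oh}, and
\cite[Section 5]{HN} for the obstruction to constructing $L$ topologically when
the base may be singular.

Here we construct $L$ directly. In the critical cases $E$ is
$\OO(1)^{\oplus r}$ on the minimal rational curves, so $\End E$ is trivial on
them. We show that $\End E$ is then pulled back from $W$, and we take for $L$
{\sf an eigenbundle of a general endomorphism of $E$}, \'etale locally over $W$.
The descent of numerically flat bundles used here is known \cite{GKPT,DL}, and we
include a proof. A splitting theorem of the same kind on Fano manifolds of
Picard number one is \cite[Proposition 1.2]{AW2}. Our contribution is to apply
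descent to $\End E$, and to check its hypothesis without knowing the fibres. For
the birational rays not covered in this way, a dimension count shows that minus
the exceptional divisor will do.

The proof thus needs no slicing or transfer of singularities, no relative
classification in rank $n-1$, no classification of the contractions supported by
$K+(n-2)L$, and nothing from \cite{CMS} or \cite{AO}. Short intersection
arguments replace the criteria quoted in \cite{AM} for a contraction to be
elementary or for exceptional divisors to be disjoint. We keep two substantial
inputs of the original proof: the local theorem for line bundles (Theorem
\ref{line}), and the lists of Fano pairs to which the statement itself refers
(Theorem \ref{pairs}).

Section 1 collects the quoted results and Section 2 constructs $L$. Section 3
describes the contraction of a single ray, and Section 4 deduces the theorem.

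\section{Notation and known results}

Throughout, $X$ is a smooth complex projective variety of dimension $n\geq3$,
and $\PP(G)$ is the bundle of rank one quotients of $G$. A {\sf classical
scroll} over a curve is a variety $\PP(G)$, and a {\sf quadric bundle} is a
relative quadric hypersurface in one. An $m$-dimensional manifold is {\sf del
Pezzo} if $-K=(m-1)H$ with $H$ ample. We write ${\bf S}$ for a spinor bundle on
$\QQ^4$, of rank $2$ with $c_1=-1$. The cone, contraction, base point free and
vanishing theorems and the negativity lemma are used freely \cite{KMM,KM}.

A {\sf ray} is a $K_X$-negative extremal ray $R$ of $\overline{NE}(X)$. Its
contraction $\pi:X\to W$ is called {\sf elementary}; it is finite on the fibres
of the contraction of any other ray. If $\pi$ is birational and contracts a
divisor, its exceptional locus is a prime divisor, negative on $R$. The {\sf
length} $\ell$ of $R$ is the least anticanonical degree of a rational curve in
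$R$. A map $f:\PP^1\to X$ with class in $R$ and anticanonical degree $\ell$ is
called {\sf minimal}, and so is its image $C$. For a closed set $Z\subset X$,
let $\Loc(Z)$ be the union of the minimal curves meeting $Z$.

\begin{Proposition}[{\cite[Chapters II and IV]{Ko}, \cite{Io,Wi2}}]\label{curves}
\leavevmode
\begin{itemize}
\item[a)] The minimal curves are the images of the fibres of a $\PP^1$-bundle
${\mathcal U}\to{\mathcal H}$ under a morphism ${\mathcal U}\to X$, with
$\mathcal H$ proper. In particular $\Loc(Z)$ is closed.
\item[b)] For $Y$ smooth, each component of ${\rm Hom}(\PP^1,Y)$ through $f$ has
dimension at least $\dim Y-\deg f^*K_Y$.
\item[c)] The minimal maps with $f(0)=x$ form a family of dimension at most
$\dim\Loc(x)+1$.
\item[d)] If $D$ is the union of the curves in $R$ and $F$ is a nontrivial fibre
of $\pi$, then $\dim D+\dim F\geq n+\ell-1$.
\end{itemize}
\end{Proposition}

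\begin{Remark}\label{vertical}
Let $\pi$ be elementary of fibre type, and let $M$ be a prime divisor with
$\pi(M)\neq W$. Then $M\cdot R=0$, so $M$ is the pull-back of a Cartier divisor
on $W$. In particular $M$ contains every fibre that it meets. It follows that
the fibres are irreducible if $\dim W=1$, and have dimension at most $n-2$ if
$\dim W\geq2$.
\end{Remark}

\begin{Theorem}[{\cite{KO}, \cite[Chapter I]{Fu3}}]\label{delta}
Let $L$ be an ample line bundle on an integral projective variety $F$ of
dimension $m$. Suppose that $L^m=e\in\{1,2\}$ and $h^0(L)\geq m+e$. Then $(F,L)$
is $(\PP^m,\OO(1))$ if $e=1$, and a quadric in $\PP^{m+1}$ with its hyperplane
bundle if $e=2$.
\end{Theorem}

\begin{Theorem}[{\cite[2.12]{Fu1}, \cite[Theorem 4.1]{AW1}}]\label{line}
Let $f:Y\to Z$ be a projective morphism with $Y$ smooth and $f_*\OO_Y=\OO_Z$.
Let $L$ be an $f$-ample line bundle and $t$ a positive integer such that
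$K_Y+tL$ is numerically trivial on the fibres. Let $F$ be a fibre of positive
dimension.
\begin{itemize}
\item[a)] If $\dim F=t-1$, then near $F$ the map $f$ is a $\PP^{t-1}$-bundle
over a smooth base.
\item[b)] If $\dim F=t$ and $\dim Z=\dim Y-t+1$, then $2t\leq\dim Y$.
\item[c)] If $\dim F=t$ and $f$ is birational, then near $F$ it is the blow-up
of a smooth variety along a smooth centre.
\end{itemize}
\end{Theorem}

The next statement is assembled from \cite{YZ,Pe,Fu2,Wi1,PSW,Oc}, as in the
introduction of \cite{Ka}.

\begin{Theorem}\label{pairs}
Let $G$ be an ample bundle of rank $k$ on a projective manifold $F$ of dimension
$m\geq1$, with $\det G=-K_F$. Then $k\leq m+1$.
\begin{itemize}
\item[a)] If $k=m+1$, then $(F,G)=(\PP^m,\OO(1)^{\oplus (m+1)})$.
\item[b)] If $k=m\geq2$, then $(F,G)$ is $(\PP^m,T_{\PP^m})$,
$(\PP^m,\OO(2)\oplus\OO(1)^{\oplus (m-1)})$ or $(\QQ^m,\OO(1)^{\oplus m})$.
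\item[c)] If $k=m-1$, then $F$ is $\PP^m$, $\QQ^m$, a del Pezzo manifold or
$\PP^1\times\PP^2$. If moreover $m\geq4$, then $G$ is a sum of line bundles or
$(F,G)=(\QQ^4,{\bf S}(2)\oplus\OO(1))$.
\end{itemize}
\end{Theorem}

\section{Construction of a local polarization}

In this section $\pi:X\to W$ is the contraction of a ray of length $\ell$. A
vector bundle is {\sf numerically flat} on a closed set $Z\subset X$ if it is
nef of degree zero on every irreducible curve in $Z$. This may be tested on a
finite cover of the curve. The first lemma is a standard argument; compare
\cite[Lemma 2.13]{DL}.

\begin{Lemma}\label{chain}
Let $G$ be a vector bundle on $X$ such that $f^*G$ is trivial for every minimal
$f$. If $G$ is numerically flat on a closed set $Z$, for instance if $Z$ is
finite, then it is numerically flat on $\Loc(Z)$.
\end{Lemma}

\begin{proof}
Let $\Gamma\subset\Loc(Z)$ be an irreducible curve. The preimage of
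$Z\times\Gamma$ in ${\mathcal U}\times_{\mathcal H}{\mathcal U}$ is proper and
maps onto $\Gamma$. Choose a smooth projective curve $B$ mapping to this
preimage and onto $\Gamma$. The ruled surface ${\mathcal U}\times_{\mathcal H}B$
has one section mapping into $Z$ and one mapping onto $\Gamma$. The pull-back of
$G$ is trivial on the rulings, so it comes from $B$. Its restrictions to the two
sections are therefore isomorphic, and the first is nef of degree zero.
\end{proof}

For the next result see \cite[Theorem 4.1]{GKPT} and \cite[Section 4]{DL}. The
first step of the proof is theirs. The second is Fujita's counting argument
\cite[2.12]{Fu1}, which also appears in \cite{AM}.

\begin{Proposition}\label{descent}
A vector bundle $G$ that is numerically flat on all fibres of $\pi$ is the
pull-back of a vector bundle on $W$.
\end{Proposition}

\begin{proof}
Let $k$ be the rank of $G$. Let $p:P=\PP(G)\to X$ have fibres $P_x$ and
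tautological class $\eta$. Then $\eta$ is nef over $W$, so
$-K_P=k\eta-p^*(K_X+\det G)$ is ample over $W$. The base point free theorem
factors $\pi p$ as
$$P\stackrel{g}{\longrightarrow}V\longrightarrow W,\qquad \eta=g^*A,$$
with $g$ surjective, $V$ normal, and $A$ a line bundle ample over $W$.

{\sl Step 1: the fibres $V_w$.} Since $\eta|_{P_x}=\OO(1)$, the map
$P_x\to g(P_x)$ is finite and birational, and its image has $A$-degree one. If
$\Gamma$ is an irreducible curve in a fibre of $\pi$, then
$\eta^k\cdot p^{-1}(\Gamma)=\deg G|_\Gamma=0$. Hence the irreducible variety
$g(p^{-1}(\Gamma))$ has dimension $k-1$, and equals $g(P_x)$ for every
$x\in\Gamma$. The fibres of $\pi$ are connected, so $g(P_x)$ is the whole
reduced fibre $V_w$, where $w=\pi(x)$. For general $x$ this fibre is normal, and
then $P_x\to V_w$ is an isomorphism.

{\sl Step 2: local sections of $V\to W$.} Fix any $w\in W$. Over a neighbourhood
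of $w$, embed $V$ in $W\times\PP^N$ by a multiple $aA$. All reduced fibres have
degree $\delta=a^{k-1}$. Through a general point $v\in V_w$ there is a linear
space $\Lambda$ of codimension $k-1$ meeting $V_w$ in exactly $\delta$ points.
Let $U$ be a small connected analytic neighbourhood of $w$. Over $U$, the
reduced space $V\cap(W\times\Lambda)$ is finite, and is a disjoint union of
$\delta$ pieces, one around each of these points. Each piece has dimension at
least $\dim W$, so it maps onto $U$. By B\'ezout's theorem no fibre has more
than $\delta$ points, so each piece maps bijectively to $U$. As $U$ is normal,
the pieces are sections. Let $\sigma:U\to V$ be the one through $v$.

{\sl Step 3: trivializing $G$.} Put $X_U=\pi^{-1}(U)$. By Step 1, the map
$g^{-1}(\sigma(U))\to X_U$ is finite, surjective and generically one-to-one.
Since $X_U$ is smooth, the component dominating $X_U$ is a section of $p$. After
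shrinking $U$, the bundle $\eta=g^*A$ is trivial on this section, so the section
is given by a surjection $G|_{X_U}\to\OO$.

Fix $x\in\pi^{-1}(w)$. We have found such a section through a general point of
$P_x$. Taking $k$ general points gives a map $G|_{X_U}\to\OO^{\oplus k}$ that is
invertible at $x$. Its determinant is a section of a line bundle of degree zero
on all curves of the connected fibre $\pi^{-1}(w)$, so it vanishes nowhere on
that fibre. Thus $G$ is trivial on $X_U$ for $U$ small. Hence $\pi_*G$ is
locally free and $\pi^*\pi_*G\to G$ is an isomorphism.
\end{proof}

\begin{Definition}
A {\sf local polarization} at $w\in W$ consists of an \'etale neighbourhood
$W'\to W$ of $w$ and a line bundle $L$ on $X'=X\times_WW'$ such that
$K_{X'}+\ell L$ is numerically trivial on the fibres of $X'\to W'$. Such an $L$
is relatively ample and has degree one on the minimal curves.
\end{Definition}

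\begin{Proposition}\label{split}
Let $E$ be an ample bundle of rank $\ell$ on $X$ with $\det E\cdot C=\ell$ for a
minimal curve $C$. Suppose that each nontrivial fibre of $\pi$ equals $\Loc(Z)$
for some finite set $Z$. Then there is a local polarization at every $w\in W$.
\end{Proposition}

\begin{proof}
By ampleness $f^*E=\OO(1)^{\oplus\ell}$ for every minimal $f$, so $f^*\End E$ is
trivial. By Lemma \ref{chain} and Proposition \ref{descent}, $\End E$ is trivial
over the preimage of an affine neighbourhood $W_0$ of $w$. So it has a section
$u$ there with distinct eigenvalues at some point of $\pi^{-1}(w)$. The
characteristic polynomial of $u$ has coefficients in $\OO(W_0)$. On an \'etale
neighbourhood $W'$ of $w$ it therefore has a root $\lambda$ that is everywhere
simple.

The kernel $L$ of $u-\lambda$ is a direct summand of rank one of $E|_{X'}$. Then
$E\otimes L^{-1}$ is a direct summand of the trivial bundle $\End E|_{X'}$, so
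it has degree zero on every contracted curve. Thus
$\ell L\equiv\det E\equiv-K_{X'}$ on the fibres.
\end{proof}

\section{Applications to elementary contractions}

From now on $E$ is ample of rank $r=n-2$. In this section $\pi:X\to W$ contracts
a ray $R$ with $(K_X+\det E)\cdot R\leq0$. A minimal curve $C$ then satisfies
\begin{equation}\label{length}
n-2\leq\det E\cdot C\leq\ell .
\end{equation}
By Proposition \ref{curves} d) there are two possibilities. Either $\pi$ is of
fibre type and $\dim W\leq n+1-\ell\leq3$, or $\pi$ is birational, contracts a
prime divisor $D$, and all its nontrivial fibres have dimension at least $\ell$.
We begin with the second.

\begin{Lemma}\label{birpol}
If $\pi$ is birational, there is a local polarization at every point of $W$.
\end{Lemma}

\begin{proof}
If $\dim\Loc(x)>\ell$ for some $x$, then $\ell=n-2$ and $\Loc(x)=D$, and
Proposition \ref{split} applies. So assume that $\dim\Loc(x)\leq\ell$ for all
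$x$. We show that $D\cdot C=-1$, so that we can take $L=\OO(-D)$.

By Proposition \ref{curves} c), for $T\subset D$ closed, the minimal maps with
$f(0)\in T$ form a family of dimension at most $\dim T+\ell+1$. Those whose
image meets $T$ thus form a family of dimension at most $\dim T+\ell+2$. Taking
$T=D$ and using \ref{curves} b), we see that the space of minimal maps has
dimension exactly $n+\ell$.

Let $\nu:\tilde D\to D$ be the normalization. Taking $T=\Sing D$ and
$T=\nu(\Sing\tilde D)$, we see that a general minimal curve is not contained in
$\Sing D$ and misses $\nu(\Sing\tilde D)$. So it lifts to a map $\tilde f$ into
the smooth locus of $\tilde D$. There $K_{\tilde D}=\nu^*(K_X+D)-\Delta$, where
the conductor $\Delta$ is effective and lies over $\Sing D$. By \ref{curves} b),
$\tilde f$ moves in a family of dimension at least $(n-1)+\ell-D\cdot C$.
Composition with $\nu$ sends this family finite-to-one to minimal maps. Hence
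$-D\cdot C\leq1$, and equality holds because $D\cdot C<0$.
\end{proof}

\begin{Proposition}\label{bir}
If $\pi$ is birational, one of the following holds.
\begin{itemize}
\item[a)] $\ell=n-1$, $W$ is smooth, and $\pi$ is the blow-up of a point.
\item[b)] $\ell=n-2$, $W$ is smooth, and $\pi$ is the blow-up of a smooth curve.
\item[c)] $\ell=n-2$, $\pi(D)$ is a point, and either $D=\PP^{n-1}$ with
$\OO_D(D)=\OO(-2)$, or $D$ is a possibly singular quadric with
$\OO_D(D)=\OO(-1)$.
\end{itemize}
On a nontrivial fibre, $E$ is $\OO(1)^{\oplus r}$ if $\det E\cdot C=r$.
Otherwise we are in case a) and it is $\OO(2)\oplus\OO(1)^{\oplus (r-1)}$. If
$\det E\cdot C=r$ and $D\cdot C=-1$, then $E=\pi^*E'\otimes\OO(-D)$ for a vector
bundle $E'$ on $W$.
\end{Proposition}

\begin{proof}
If all nontrivial fibres have dimension $\ell$, then Lemma \ref{birpol} and
Theorem \ref{line} c) give a) or b). Otherwise $\ell=n-2$ and $D$ is a fibre,
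and we compute its Hilbert polynomial as in \cite{An,AM}.

Take a local polarization $L$ at $\pi(D)$. Put $m=n-1$, $q=-D\cdot C$,
$e=(L|_D)^m$ and $\chi(t)=\chi(D,tL)$. Relative vanishing for $tL$ and $tL-D$
gives $H^i(D,tL)=0$ for $i>0$ and $t\geq-\ell=1-m$. So $\chi(0)=1$ and
$\chi(-1)=\dots=\chi(1-m)=0$, which forces
$$\chi(t)=\frac{(t+1)\cdots(t+m-1)(et+m)}{m!},\qquad h^0(D,L)=\chi(1)=m+e.$$
Since $\omega_D\equiv-(m-1+q)L$, Serre duality makes the roots of $\chi$
symmetric about $-(m-1+q)/2$. Adding up the roots gives $qe=2$. Now Theorem
\ref{delta} gives c).

Suppose that $\det E\cdot C=r$ and $D\cdot C=-1$. Then $E\otimes\OO(D)$ is
trivial on the minimal curves. In a projective space or a quadric of dimension
at least two, any two points are joined by a chain of at most two lines; the
fibre $\PP^1$ is itself a line. So Lemma \ref{chain}, applied twice, and
Proposition \ref{descent} show that $E\otimes\OO(D)$ comes from $W$.

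In the remaining cases $D=\PP^{n-1}$, and by (\ref{length}) the bundle $E|_D$
has the same type $(1,\dots,1)$ or $(2,1,\dots,1)$ on all lines. A uniform
bundle of rank less than $n-1$ on $\PP^{n-1}$ splits \cite[I.3.2.3]{OSS}.
\end{proof}

We turn to contractions of fibre type, in decreasing order of $\dim W$. If
$\dim W\geq2$ and $F$ is a fibre, then $\dim F\leq n-2$ by Remark
\ref{vertical}. So $n-2$ general hypersurfaces of high degree through a point of
$F$ cut out a smooth irreducible surface $S_F$ that meets $F$ in a nonempty
finite set. The use of a vertical divisor in the next proof is in the spirit of
\cite{BCD}.

\begin{Proposition}\label{three}
If $\dim W=3$ and $n\geq5$, then $W$ is smooth and $\pi$ is a smooth morphism
with fibres $\PP^{n-3}$.
\end{Proposition}

\begin{proof}
Here $\ell=\det E\cdot C=n-2$. By Theorem \ref{pairs} a), $\pi$ is smooth with
fibres $\PP^{n-3}$ over a dense open set $W^0$. The lines in these fibres are
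minimal curves.

Let $F$ be any fibre and $S=S_F$. Then $\pi(S)$ is a surface, and it meets $W^0$
because $S$ is general. The closure $M$ of $\pi^{-1}(\pi(S)\cap W^0)$ is a prime
divisor containing $S$. By Remark \ref{vertical} it contains $F$. On the other
hand $M\subset\Loc(S)$, since $\Loc(S)$ is closed and contains every fibre over
$\pi(S)\cap W^0$. A minimal curve meeting $F$ lies in $F$, so
$F=\Loc(S\cap F)$.

Proposition \ref{split} now gives local polarizations, and Theorem \ref{line}
applies with $t=n-2$. As $2(n-2)>n$, part b) excludes fibres of dimension $n-2$.
Part a) then gives the result.
\end{proof}

The case of a curve is treated as in \cite{Fu2,AM}. We need it before the case
of a surface.

\begin{Lemma}\label{one}
Let $f:Y\to A$ map a projective manifold onto a smooth curve, with irreducible
fibres and with $-K_Y$ ample over $A$. If the general fibre is $\PP^d$, then $Y$
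is a classical scroll. If it is $\QQ^d$, $d\geq2$, then $Y$ is a quadric bundle.
\end{Lemma}

\begin{proof}
Put $e=1$ in the first case and $e=2$ in the second. On the geometric generic
fibre the class $\OO(1)$ is Galois invariant, being a root of $-K$. By Tsen's
theorem $\CC(A)$ is a $C_1$ field. Its Brauer group is therefore zero, and
$\OO(1)$ comes from a line bundle $L$ on $Y$. The generic fibre also has a
rational point, so $f$ has a section and all fibres are reduced.

A positive multiple of $L$ differs from $-K_Y$ by a combination of fibres, so
$L$ is $f$-ample. Every fibre has $L^d=e$, and $h^0(L)\geq d+e$ by
semicontinuity. By Theorem \ref{delta} it is $\PP^d$, respectively a quadric,
and $h^0(L)=d+e$. By Grauert's theorem $L$ embeds $Y$ in $\PP(f_*L)$ as
required.
\end{proof}

The first assertion below is known \cite[1.4.1]{ABW}; we include a proof.

\begin{Proposition}\label{two}
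If $\dim W=2$, then $W$ is smooth and $\pi$ is flat. If moreover $2\ell\geq n$
and the general fibre is $\PP^{n-2}$, then every fibre is $\PP^{n-2}$.
\end{Proposition}

\begin{proof}
All fibres have dimension $n-2$. Let $F=\pi^{-1}(w)$. A germ of the smooth
surface $S_F$ maps finitely onto $(W,w)$. By \cite[Satz 2.8]{Br}, $w$ then has a
neighbourhood $U=B/\Gamma$, where $B\subset\CC^2$ is a ball and $\Gamma$ is a
finite linear group acting freely outside $0$. The induced $\Gamma$-covering of
$\pi^{-1}(U)\setminus F$ extends to an unramified covering
$\tilde X\to\pi^{-1}(U)$, because $F$ has codimension two in a manifold. The map
to $B$ extends to $\tilde X$ by Hartogs' theorem. It is a proper equidimensional
map of manifolds, hence flat. Its general fibre is Fano, so its central fibre
has $\chi(\OO)=1$. But $\Gamma$ acts freely on this projective scheme, so
$|\Gamma|$ divides $1$. Thus $W$ is smooth and $\pi$ is flat.

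Now make the further assumptions. By flatness, any two points of a fibre lie on
a limit of lines of general fibres. Such a limit consists of rational curves of
total anticanonical degree $n-1<2\ell$, so it is irreducible. Hence all fibres
are irreducible. Applying Lemma \ref{one} over a general very ample curve in
$W$, we find that $\pi$ is smooth with fibres $\PP^{n-2}$ outside a finite set
$\Sigma\subset W$.

Removing points from a smooth surface does not change its Brauer group
\cite[\S6]{Gr}. So each $w\in\Sigma$ has an \'etale neighbourhood $W'$ over
which, away from $\Sigma$, the map $\pi$ is the projectivization of a vector
bundle. Its tautological bundle extends to a line bundle $L$ on the smooth
variety $X'=X\times_WW'$. Then $K_{X'}+(n-1)L$ is a pull-back from $W'$ outside
codimension two, hence everywhere. So $L$ is relatively ample, and Theorem
\ref{line} a) applies.
\end{proof}

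\section{The main theorem}

\begin{Theorem}[Andreatta--Mella]\label{main}
Let $E$ be an ample vector bundle of rank $n-2$ on a complex projective manifold
$X$ of dimension $n\geq3$.

\medskip\noindent
{\rm 1)} If $K_X+\det E$ is not nef, one of the following holds.
\begin{itemize}
\item[i)] $X$ is the blow-up $\phi:X\to W$ of a projective manifold at a
nonempty finite set $B$, and $E=\phi^*E'\otimes\OO(-\phi^{-1}(B))$ with $E'$
ample. One can choose $\phi$ so that either $K_W+\det E'$ is nef or $(W,E')$ is
as in ii)--vii).
\item[ii)] $X=\PP^n$, and $E$ is one of $\OO(1)^{\oplus (n-2)}$,
$\OO(2)\oplus\OO(1)^{\oplus (n-3)}$, $\OO(3)\oplus\OO(1)^{\oplus (n-3)}$,
$\OO(2)^{\oplus2}\oplus\OO(1)^{\oplus (n-4)}$.
\item[iii)] $X=\QQ^n$, and $E$ is $\OO(1)^{\oplus (n-2)}$,
$\OO(2)\oplus\OO(1)^{\oplus (n-3)}$ or, for $n=4$, ${\bf S}(2)$.
\item[iv)] $(X,E)=(\PP^2\times\PP^2,\OO(1,1)^{\oplus2})$.
\item[v)] ${\rm Pic}\,X$ has an ample generator $\OO(1)$ with $-K_X=\OO(n-1)$,
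and $E=\OO(1)^{\oplus (n-2)}$.
\item[vi)] $X$ maps onto a smooth curve as a classical scroll or as a quadric
bundle.
\item[vii)] $X$ maps onto a smooth surface, and every fibre is $\PP^{n-2}$.
\end{itemize}

\noindent
{\rm 2)} If $K_X+\det E$ is nef but not big, a large multiple of it defines a
contraction $\phi:X\to W$ onto a normal variety of dimension $s\leq3$. Let $F$
be a general fibre.
\begin{itemize}
\item[i)] For $s=0$, $X$ is Fano and $\det E=-K_X$. If $n\geq6$, then $b_2(X)=1$
or $(X,E)=(\PP^3\times\PP^3,\OO(1,1)^{\oplus4})$.
\item[ii)] For $s=1$, $W$ is smooth, $\phi$ is flat, and $(F,E|_F)$ is a pair of
the kind classified in \cite{PSW}, as in Theorem \ref{pairs} c). If $n\geq6$,
then $\phi$ is elementary. If $n\geq5$ and $F$ is $\PP^{n-1}$, respectively
$\QQ^{n-1}$, then $X$ is a classical scroll, respectively a quadric bundle.
\item[iii)] For $s=2$ and $n\geq5$, $W$ is smooth, $\phi$ is flat, and
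$(F,E|_F)$ is as in Theorem \ref{pairs} b). If $F=\PP^{n-2}$, then every fibre
is $\PP^{n-2}$.
\item[iv)] For $s=3$ and $n\geq5$, $W$ is smooth and every fibre is $\PP^{n-3}$.
\end{itemize}

\noindent
{\rm 3)} If $K_X+\det E$ is nef and big but not ample, a large multiple of it
defines the birational contraction $\varphi$ of a face spanned by finitely many
rays. The contraction $\rho:X\to W$ of each of these rays is divisorial, and its
exceptional divisor $D$ satisfies one of the following.
\begin{itemize}
\item[i)] $\rho(D)$ is a point and $D=\PP^{n-1}$. Either $\OO_D(D)=\OO(-2)$ and
$E|_D=\OO(1)^{\oplus (n-2)}$, or $\OO_D(D)=\OO(-1)$ and
$E|_D=\OO(2)\oplus\OO(1)^{\oplus (n-3)}$.
\item[ii)] $\rho(D)$ is a point, $D$ is a possibly singular quadric,
$\OO_D(D)=\OO(-1)$ and $E|_D=\OO(1)^{\oplus (n-2)}$.
\item[iii)] $W$ is smooth, $\rho$ is the blow-up of a smooth curve, and $E$ is
$\OO(1)^{\oplus (n-2)}$ on the nontrivial fibres.
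\end{itemize}
For $n>3$ these divisors are pairwise disjoint, and $\varphi$ is the composition
of their contractions.
\end{Theorem}

\begin{Remark}\label{slips}
The numbering is that of the preprint version of \cite{AM}; we keep 1) iv),
although it is a special case of 1) vii). There are three changes of wording.

First, two exponents in 1) v) and 3) i) are corrected so that $E$ has rank
$n-2$.

Second, the fibres in 2) ii) must include $\PP^1\times\PP^2$ when $n=4$. This is
shown by $\OO(1,1,2)\oplus\OO(1,2,2)$ on $\PP^1\times\PP^2\times\PP^1$.

Third, the last assertion of 2) ii) needs a bound on $n$. It is proved in
\cite{AM} for $n\geq6$, and here for $n\geq5$. It fails for $n=3,4$. Indeed,
blow up a line in a fibre of $\PP^{n-1}\times\PP^1\to\PP^1$. Let $D$ be the
exceptional divisor and let $H$, $A$ be the hyperplane classes of the two
factors. Take $E=\OO(3H+3A-D)$ if $n=3$ and $E=\OO(2H+2A-D)^{\oplus2}$ if $n=4$.
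Then $E$ is ample, $K_X+\det E$ is a positive multiple of $A$, and one fibre
over $\PP^1$ is reducible.
\end{Remark}

\begin{proof}[Proof of part 1)]
By the cone theorem there is a ray on which $K_X+\det E$ is negative. Let
$\pi:X\to W$ be its contraction. Then $\ell>\det E\cdot C\geq n-2$.

Suppose that $\pi$ is birational. By Proposition \ref{bir} it is the blow-up of
a point on a manifold, and $E=\pi^*E'\otimes\OO(-D)$. The tautological class
$\xi'$ of $\PP(E')$ is ample on the fibre over that point. Its pull-back to
$\PP(E)$ is an ample class plus the preimage of $D$, so $\xi'$ is big on every
subvariety not contained in that fibre. Thus $\xi'$ is positive on all curves,
and has positive top self-intersection on every subvariety. By Nakai's
criterion $E'$ is ample, and we are in case i).

Suppose that $\phi$ is as in i) and that $(W,E')$ is again such a blow-up. A
line in one of its exceptional divisors has $\det E'$-degree $r$. If it met $B$,
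its strict transform would have $\det E$-degree at most $0$. So these divisors
miss $B$, and the composite is again a blow-up as in i). The Picard number
drops at each step, so we reach a pair with no birational ray on which the
adjoint bundle is negative. The rest of the proof, applied to that pair, gives
the last sentence of i).

Suppose now that $\pi$ is of fibre type, so that $\dim W\leq n+1-\ell\leq2$. On
a general fibre $F$, the bundle $G=E\oplus\OO(-K_X-\det E)$ is ample of rank
$n-1$ with determinant $-K_F$. We apply Theorem \ref{pairs} to it.

If $\dim W=2$, then $F=\PP^{n-2}$, and Proposition \ref{two} gives vii). If
$\dim W=1$, then $F$ is $\PP^{n-1}$ or $\QQ^{n-1}$, and Remark \ref{vertical}
and Lemma \ref{one} give vi).

If $W$ is a point, then $X$ is Fano of Picard number one. By Theorem
\ref{pairs} c) and the Krull--Schmidt theorem, either $E={\bf S}(2)$ on $\QQ^4$
or $E=\bigoplus\OO(a_i)$ with all $a_i\geq1$; for $n=3$ this is trivial. In the
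split case the index of $X$ exceeds $\sum a_i\geq n-2$. By \cite{KO}, either the
index is $n+1$ and $X=\PP^n$, or it is $n$ and $X=\QQ^n$, or it is $n-1$.
Listing the $a_i$ gives ii), iii) and v).
\end{proof}

\begin{proof}[Proof of part 2)]
The base point free theorem gives $\phi$. It contracts a face spanned by
finitely many rays $R_i$, with contractions $\pi_i:X\to W_i$ and minimal curves
$C_i$. Since $\det E|_F=-K_F$, Theorem \ref{pairs} gives $s\leq3$ and the
assertions on $(F,E|_F)$. If $s=1$, the normal curve $W$ is smooth and $\phi$ is
flat. For the remaining assertions we may assume that $n\geq5$ and
$(n,s)\neq(5,0)$. If $\phi$ is elementary, they follow from Proposition
\ref{three}, Lemma \ref{one} and Proposition \ref{two}, and $b_2(X)=1$ when
$s=0$. So assume that there are at least two rays.

Some ray is of fibre type. Otherwise the nontrivial fibres of all the $\pi_i$
have dimension at least $n-2>n/2$. Two such fibres cannot meet without sharing a
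curve, so the exceptional divisors $D_i$ are pairwise disjoint. Take a curve
$\Gamma\subset F$ contained in no $D_i$, and write $\Gamma\equiv\sum a_iC_i$
with $a_i\geq0$. Then $0\leq D_i\cdot\Gamma=a_iD_i\cdot C_i$ forces every $a_i$
to vanish, which is absurd.

Let $R_1$ be of fibre type, so that $\dim W_1\leq3$, and let $R_2$ be another
ray. The map $\pi_1$ sends each fibre $F_2$ of $\pi_2$ finitely into a fibre of
$W_1\to W$. So $\dim F_2\leq3$, and $\dim F_2\leq2$ if $s>0$. In either case
$\dim F_2<n-2$, so $R_2$ is also of fibre type. For general $F_2$ we get
$$n-3\leq\dim F_2\leq\dim W_1-s\leq3-s.$$
Hence $(n,s)$ is $(5,1)$ or $(6,0)$, and $\dim W_1=\dim W_2=3$. In the first
case $F$ contains curves of both rays, so it is neither $\PP^4$ nor $\QQ^4$, and
there is nothing to prove.

Let $(n,s)=(6,0)$. By Proposition \ref{three} both $\pi_i$ are smooth, with
fibres $\PP^3$ and smooth bases. Take a line $l$ in a fibre $F_2$, and consider
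the $\PP^3$-bundle $Y=X\times_{W_1}l$ over $l$, with fibre class $\Phi$. An
ample class on $W_2$ pulls back to a class $N\equiv-aK_{Y/l}+b\Phi$ with $a>0$.
We have $K_{Y/l}^4=0$, as for any $\PP^3$-bundle over a curve. So
$0=N^4=256a^3b$, and $b=0$. As $N$ has degree zero on the section given by
$l\subset X$, we get $K_{X/W_1}\cdot l=0$.

The ramification divisor of the finite map $F_2\to W_1$ has class
$K_{X/W_1}|_{F_2}$, so it is zero. The map is thus \'etale, and it has degree
one because $\chi(\OO_{F_2})=1$. Therefore
$(\pi_1,\pi_2):X\to W_1\times W_2$ is bijective, and $X=\PP^3\times\PP^3$. The
bundle $E\otimes\OO(-1,-1)$ is trivial on the lines in the fibres of both
projections. By Lemma \ref{chain} and Proposition \ref{descent} it is pulled
back from each factor, so it is trivial.
\end{proof}

\begin{proof}[Proof of part 3)]
Again $\varphi$ is given by the base point free theorem. It factors through the
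contraction $\rho_i$ of each ray $R_i$ of its face, so $\rho_i$ is birational.
On a minimal curve $C_i$, the degree of $\det E$ equals the length of $R_i$.
Proposition \ref{bir} therefore gives i)--iii). Let $D_i$ be the exceptional
divisor of $\rho_i$.

Let $n\geq4$ and $i\neq j$. A nontrivial fibre of $\rho_j$ is irreducible of
dimension at least $2$, and $\rho_i$ is finite on it. As
$\dim\rho_i(D_i)\leq1$, this fibre is not contained in $D_i$. Hence
$D_i\cdot C_j\geq0$, with strict inequality if $D_i$ meets $D_j$.

Suppose that $D_1$ meets $D_2$. If $\rho_1(D_1)$ were a point, then $D_1$ would
share a curve with a fibre of $\rho_2$, which is impossible. So $\rho_1$ is as
in iii), and by symmetry so is $\rho_2$. Thus $D_1\cdot C_1=D_2\cdot C_2=-1$,
and $(D_1+D_2)\cdot C_j\geq0$ for every $j$. Then $D_1+D_2$ is a nonzero
effective $\varphi$-exceptional divisor that is $\varphi$-nef, contrary to the
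negativity lemma. So the $D_i$ are pairwise disjoint.

Finally, let $\Gamma\equiv\sum a_iC_i$, $a_i\geq0$, be an irreducible curve
contracted by $\varphi$. If $a_i>0$, then $D_i\cdot\Gamma<0$ and
$\Gamma\subset D_i$. This can happen for only one $i$. So the nontrivial fibres
of $\varphi$ are exactly those of the $\rho_i$, and $\varphi$ is the composition
of these disjoint contractions.
\end{proof}

\end{document}
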